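\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\Am}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
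\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Vanishing higher derived limits and the values of $\mathfrak b$ and $\mathfrak d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additivity of strong homology depends on the vanishing of the derived limits $\lim^n\bA[H]$ of certain inverse systems indexed by $\omega^\omega$. Veli\v{c}kovi\'c and Vignati showed that a scale of length $\aleph_n$, together with weak diamonds, makes $\lim^n\bA$ nonzero. Casarosa and Lambie-Hanson showed that vanishing for all $n>0$ and all groups $H$ requires $\mathfrak d>\aleph_\omega$. In the known models of simultaneous vanishing, either $\mathfrak b=\aleph_1$ or the continuum is weakly inaccessible. We prove, relative to infinitely many supercompact cardinals, that $\mathfrak d>\aleph_\omega$ is the only restriction that simultaneous vanishing places on $\mathfrak b$ and $\mathfrak d$. In particular, strong homology can be additive on locally compact separable metric spaces while $\mathfrak p=\add(\mathcal N)=2^{\aleph_0}=\aleph_{\omega+1}$. This follows from the construction of one ground model over which all iterations in a large class force simultaneous vanishing, provided their length has cofinality above $\aleph_\omega$. The main tool is a descent theorem for forcing, based on a higher-dimensional form of the mutual genericity lemma.
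\end{abstract}

\keywords{derived limits, strong homology, scales, mutual genericity, generic embeddings}
\subjclass[2020]{03E35, 03E17, 03E55, 03E75, 18G10, 55N07}

\maketitle

\section{Introduction}

For $f\in\omega^\omega$ let $I_f=\{(i,l)\in\omega\times\omega\colon l\le f(i)\}$. Given an abelian group $H$, the groups $\bigoplus_{I_f}H$ and the projections between them form an inverse system $\bA[H]$ indexed by $(\omega^\omega,\le)$. We write $\bA$ for $\bA[\ZZ]$. Marde\v{s}i\'c and Prasolov \cite{MP} discovered that the higher derived limits of $\bA$ obstruct the additivity of strong homology. This paper is about the statement
\begin{equation}\label{van}\tag{$*$}
{\lim}^n\bA[H]=0\quad\text{for all }n\ge1\text{ and all abelian groups }H.
\end{equation}
It implies that strong homology is additive on locally compact separable metric spaces (see Proposition~\ref{towers}). Clausen and Scholze showed that it is equivalent to a rule for computing derived functors of condensed abelian groups; see the introduction of \cite{CLH}.

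The failure of \eqref{van} is closely tied to the bounding and dominating numbers $\mathfrak b$ and $\mathfrak d$. Dow, Simon and Vaughan \cite{DSV} derived $\lim^1\bA\ne0$ from $\mathfrak d=\aleph_1$, and Bergfalk \cite{Be} obtained the consistency of $\lim^2\bA\ne0$. Veli\v{c}kovi\'c and Vignati \cite{VV} proved that $\lim^n\bA\neq0$ if $\mathfrak b=\mathfrak d=\aleph_n$ and suitable weak diamonds hold, by a recursion along a scale. Casarosa and Lambie-Hanson \cite[Theorem A]{CLH} showed that $\mathfrak d=\aleph_n$ alone gives $\lim^n\bA[H]\neq0$ for some $H$. Hence \eqref{van} implies $\mathfrak d>\aleph_\omega$. With the help of square sequences the recursion can be carried past $\aleph_\omega$: there is a model of $\mathfrak b=\mathfrak d=\aleph_{\omega+2}$ in which all the higher limits of $\bA$ are nonzero (\cite{CLH}, \cite{BM}).

Two kinds of models of simultaneous vanishing are known. The first, due to Bergfalk and Lambie-Hanson \cite{BLH} (see also \cite{BBM}), is a Hechler iteration of weakly compact length. It has a scale, but its continuum is weakly inaccessible. The second, due to Bergfalk, Hru\v{s}\'ak and Lambie-Hanson \cite{BHLH} and to Bannister \cite{Ba}, is a Cohen extension. Its continuum can be $\aleph_{\omega+1}$, but it satisfies $\mathfrak b=\aleph_1$. This leaves open whether a scale of accessible length always produces a nonzero derived limit. We show that it does not, and we determine all the values of $\mathfrak b$ and $\mathfrak d$ that are compatible with \eqref{van}.

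Our main theorem concerns a class of ccc posets that we call \emph{stemmed iterations} (Definition~\ref{stemmed}). The class contains all finite support iterations, in any mixture, of Cohen, Hechler, eventually different, localization and Mathias--Prikry forcing. The iterands may be restricted to subfamilies of the available reals.

\begin{theoremi}\label{main}
Assume $\GCH$ and that there are infinitely many supercompact cardinals. There is a forcing extension $V$, satisfying $\GCH$, with the following property. For every $n\ge1$, every stemmed iteration whose length has cofinality greater than $\aleph_{n(n+1)/2}$ forces that $\lim^n\bA[H]=0$ for all $H$. In particular, every stemmed iteration whose length has cofinality greater than $\aleph_\omega$ forces \eqref{van}.
\end{theoremi}

For $n=1$, Bannister and Moore \cite{BM}, building on Kamo \cite{Ka}, proved in ZFC that finite support iterations of nontrivial Knaster posets force $\lim^1\bA=0$ if their length has cofinality greater than $\aleph_1$. Theorem~\ref{main} is a counterpart of this in all degrees.

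\begin{theoremi}\label{values}
In the model $V$ of Theorem~\ref{main}, let $\mu$ be regular and uncountable, and let $\lambda>\aleph_\omega$ be a cardinal with $\cof(\lambda)\ge\mu$. There is a ccc extension in which \eqref{van} holds and
\[
\mathfrak p=\add(\mathcal N)=\mathfrak b=\non(\mathcal M)=\mu,\qquad
\cov(\mathcal M)=\mathfrak d=2^{\aleph_0}=\lambda.
\]
In this extension strong homology is additive, and has compact supports, on locally compact separable metric spaces.
\end{theoremi}

ZFC proves that $\mathfrak b$ is regular and uncountable and that $\mathfrak b\le\cof(\mathfrak d)$; see \cite{Bl}. So, in view of \cite{CLH}, none of the hypotheses on $\mu$ and $\lambda$ can be weakened. Taking $\mu=\lambda=\aleph_{\omega+1}$ we get \eqref{van} together with Martin's Axiom for $\sigma$-centered posets, with all of Cicho\'n's diagram equal to the continuum, and with the least possible continuum. Theorem~\ref{main} also has content below $\aleph_\omega$. For example, it gives $\lim^1\bA=\lim^2\bA=0$ with a scale of length $\aleph_4$.

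The proof has two halves. Given a cocycle, we first pass to a larger universe in which it becomes trivial. For this we use generic elementary embeddings to lower the arity of a coloring one step at a time, and we then evaluate the cocycle on a homogeneous barycentric subdivision. The use of subdivisions comes from \cite{BLH} and from the partition hypotheses of \cite{BBMT}. Eskew and Hayut \cite{EH} obtained those hypotheses on the $\aleph_n$ from dense ideals. Our ground model is that of Magidor \cite{Ma}, and the property of it that we need is a form of the indestructible generic supercompactness of \cite{CFM}.

The second half brings the trivialization back to the original universe. We show that a forcing cannot trivialize a nontrivial $n$-cocycle if its finite powers have no cohomology in the degrees strictly between $0$ and $n$, and none but the expected cohomology in degree $0$. An example of Li \cite{Li}, for coherent families on ordinals, shows that preservation of cofinality by the powers is not enough for a statement of this kind. Our argument is modeled on Grothendieck's descent through the Amitsur complex, and it rests on an extension of Solovay's lemma that $V[g_0]\cap V[g_1]=V$ for mutually generic filters \cite{So}. To apply it we must control the powers of the quotient forcings that arise from the embeddings. Stemmed iterations are designed for this purpose.

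We do not determine the consistency strength of our results. We also do not know whether $n(n+1)/2$ can be replaced by $n$ in Theorem~\ref{main}; by \cite{CLH} it cannot be replaced by $n-1$.

In \S\ref{S.prel} we fix notation and prove the mutual genericity result. In \S\ref{S.A} we study $\bA[H]$ and prove two criteria for a cocycle to be trivial. In \S\ref{S.stem} we introduce stemmed iterations and show that they can be amalgamated. Theorems~\ref{main} and~\ref{values} are proved in \S\ref{S.cons}.

\section{Preliminaries: derived limits and products of forcing notions}\label{S.prel}

Let $\mathbf G=\{G_f\colon f\in\Lambda\}$ be an inverse system of abelian groups over a directed set. Let $\Lambda^{(n)}$ be the set of weakly increasing $(n+1)$-tuples from $\Lambda$. The groups $\prod_{\sigma\in\Lambda^{(n)}}G_{\sigma_0}$ form a cochain complex under the usual alternating sum, and $\lim^n\mathbf G$ is its $n$-th cohomology group; see \cite[\S2]{VV}. We need one standard fact about injective resolutions.

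\begin{lemma}\label{grade}
Let $R$ be a commutative ring, $J$ an ideal, and $0\to M\to E^0\to E^1\to\cdots$ a minimal injective resolution of an $R$-module. Then $\Ext^q_R(R/J,M)=0$ for all $q\le n$ if and only if $J$ annihilates no nonzero element of $E^0,\dots,E^n$.
\end{lemma}

\begin{proof}
The second condition says that $\Hom_R(R/J,E^q)=0$ for $q\le n$, so it implies the first. For the converse, let $q\le n$ and suppose that $\Hom_R(R/J,E^p)=0$ for $p<q$. Let $M^q$ be the kernel of $E^q\to E^{q+1}$. Then $\Hom_R(R/J,M^q)=\Ext^q_R(R/J,M)=0$. So the submodule of $E^q$ annihilated by $J$ meets $M^q$ trivially. It is zero because $M^q$ is essential in $E^q$.
\end{proof}

We follow the custom of speaking of generic filters over the universe. If $e\colon\PP\to\QQ$ is a complete embedding, then $p\in\PP$ is a \emph{reduct} of $q\in\QQ$ if $e(p')$ is compatible with $q$ for every $p'\le p$. For a generic $G\subseteq\PP$, the quotient $\QQ/G$ consists of the conditions compatible with every member of $e[G]$. Thus $p$ forces $q$ into the quotient exactly when $p$ is a reduct of $q$.

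Let $B$ be an abelian group and let $\dot a$ be a $\QQ_1\times\dots\times\QQ_n$-name for an element of $\check B$. Call $\dot a$ \emph{flat} if
\begin{equation}\label{flat}
\sum_{\varepsilon\in2^n}(-1)^{\varepsilon_1+\dots+\varepsilon_n}\,\dot a[g_1^{\varepsilon_1},\dots,g_n^{\varepsilon_n}]=0
\end{equation}
whenever the $2n$ filters $g_i^0,g_i^1\subseteq\QQ_i$ are mutually generic. Call $\dot a$ \emph{decomposable} if it is forced to equal $\dot b_1+\dots+\dot b_n$, where $\dot b_i$ is a $\prod_{k\ne i}\QQ_k$-name for an element of $\check B$. Decomposable names are flat, because the terms of \eqref{flat} coming from $\dot b_i$ cancel in pairs.

\begin{lemma}\label{decomp}
Every flat name is decomposable.
\end{lemma}

\begin{proof}
We use induction on $n$, for all ground models at once. For $n=0$ both properties say that $\dot a=0$. Let $n\ge1$. Some condition $(q_1,\dots,q_n)$ decides $\dot a$. Constants are decomposable, so we may assume that it forces $\dot a=0$. We show that, by subtracting a decomposable name, we can replace any one $q_i$ by the trivial condition and still force $\dot a=0$. Doing this for each $i$ in turn proves the lemma.

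Let $g\subseteq\QQ_i$ be an arbitrary generic filter. In $V[g]$, view $\dot a$ as a name for the product of the cones below the $q_k$, $k\ne i$. This name is flat. To see this, take generic filters $g_k^0,g_k^1\ni q_k$ for $k\ne i$, put $g_i^0=g$, and let $g_i^1\ni q_i$ be generic over all of these. The terms of \eqref{flat} with $\varepsilon_i=1$ are zero, so the remaining terms have sum zero.

By induction, in $V[g]$ the name is a sum of names $\dot b_k$, $k\neq i$, where $\dot b_k$ does not involve the $k$-th factor. As $g$ was arbitrary, we may choose names for the $\dot b_k$ in $V$. Give $\dot b_k$ the value $0$ when, for some $k'\ne i,k$, the $k'$-th filter does not contain $q_{k'}$. Then $\sum_{k\ne i}\dot b_k$ is a decomposable name, and the conditions $q_k$, $k\ne i$, force it to equal $\dot a$.
\end{proof}

\begin{proposition}\label{mutual}
Let $g_0,\dots,g_n$ be mutually generic over $V$, and let $(B_\sigma)_{\sigma\in S}\in V$ be a family of abelian groups. For $u\subseteq\{0,\dots,n\}$ let $C_u$ be $\prod_{\sigma}B_\sigma$ as computed in $V[g_i\colon i\in u]$. Then the sequence
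\[
0\to C_\emptyset\to\bigoplus_{|u|=1}C_u\to\dots\to\bigoplus_{|u|=n}C_u\to C_{\{0,\dots,n\}},
\]
whose maps are the alternating sums of the inclusions, is exact.
\end{proposition}

\begin{proof}
Again we use induction on $n$, the case $n=0$ being clear. Let $\mathcal C$ and $\mathcal C'$ be the complexes formed from $g_1,\dots,g_n$ over $V$ and over $V[g_0]$ respectively. Our complex is, up to a shift and signs, the mapping cone of the inclusion $\mathcal C\to\mathcal C'$. By induction $\mathcal C$ and $\mathcal C'$ have cohomology only in their top degree $n$. So it suffices to show that $H^n(\mathcal C)\to H^n(\mathcal C')$ is injective.

Suppose that $a\in C_{\{1,\dots,n\}}$ and $a=a_1+\dots+a_n$, where $a_i\in C_{\{0,\dots,n\}\setminus\{i\}}$. Choose names for these elements, each for the appropriate subproduct. After passing to cones we may assume that the equation is forced. For every $\sigma\in S$ the name $\dot a(\sigma)$ is flat. Indeed, if we add a further generic filter for the factor with index $0$, we can substitute $\sum_i\dot a_i(\sigma)$ in \eqref{flat}, and the terms cancel in pairs. Apply Lemma~\ref{decomp} in $V$ for each $\sigma$ and assemble the resulting names. We get $a=b_1+\dots+b_n$ with $b_i\in C_{\{1,\dots,n\}\setminus\{i\}}$, as required.
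\end{proof}

\section{The inverse system $\bA$}\label{S.A}

Fix an abelian group $H$. A \emph{column} is a set $\{i\}\times\omega$, and we put $X_m=(\omega\setminus m)\times\omega$. Let $R$ be the ring of functions $\omega\times\omega\to\ZZ$ with finite range, and write $1_B$ for the characteristic function of $B$. Let $M$ be the $R$-module of functions $\omega\times\omega\to H$ whose support meets finitely many columns. Its direct summand $1_{X_m}M$ is denoted by $M_m$. The module $R1_B$ is projective, and if $B\subseteq I_f$ then $\Hom_R(R1_B,M)=\bigoplus_BH$.

Let $(c_\alpha)_{\alpha\in Z}$ be a family in $\omega^\omega$. Write $I_\alpha$ for $I_{c_\alpha}$, and $I_\sigma$ for $\bigcap_iI_{\sigma_i}$ when $\sigma$ is a tuple from $Z$. Let $J_Z$ be the ideal of $R$ generated by the $1_{I_\alpha}$. The modules
\[
P_q(Z)=\bigoplus_{\sigma\in Z^{q+1}}R1_{I_\sigma},
\]
with the simplicial boundary maps, form a projective resolution of $J_Z$. Indeed, given a cycle, we can split $\omega\times\omega$ into finitely many pieces on which its coefficients, and the functions $1_{I_\alpha}$ for its vertices $\alpha$, are constant. On each piece we have an ordinary cycle in a simplex. Hence $\Ext^q_R(J_Z,M)$ is the cohomology group $\check H^q(Z)$ of the \v{C}ech complex
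\[
C^q(Z)=\prod_{\sigma\in Z^{q+1}}\ \bigoplus_{I_\sigma}H.
\]
We write $\delta$ for its differential. A \emph{cocycle on $Z$} is a cocycle of this complex, and it is \emph{trivial} if it is a coboundary.

Let $J$ be the ideal generated by all the $1_{I_f}$, $f\in\omega^\omega$. The modules $\bigoplus_{\sigma\in(\omega^\omega)^{(q)}}R1_{I_{\sigma_0}}$ also resolve $J$, since a cycle can be coned off to an upper bound of its vertices. Therefore
\begin{equation}\label{limext}
{\lim}^q\bA[H]\cong\Ext_R^q(J,M).
\end{equation}

\begin{lemma}\label{columns}
Let $x$ be a cocycle on $Z$ of positive degree. If every $x_\sigma$ vanishes on $X_m$, then $x$ is trivial.
\end{lemma}

\begin{proof}
Evaluating $x$ at a point $t\notin X_m$ gives an ordinary cocycle on the simplex $\{\alpha\in Z\colon t\in I_\alpha\}$. Choose a primitive for each such $t$, and use $0$ on $X_m$. The result has finite supports because each $I_\alpha\setminus X_m$ is finite.
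\end{proof}

\begin{definition}
Let $\kappa$ be an ordinal of uncountable cofinality. A sequence $(c_\alpha)_{\alpha<\kappa}$ in $\omega^\omega$ is \emph{wide} if every subset of $\omega\times\omega$ that meets infinitely many columns has infinite intersection with $I_\alpha$ for all sufficiently large $\alpha$. A set $Z\subseteq\kappa$ is \emph{$m$-large} if it is unbounded in $\kappa$ and $X_m\subseteq\bigcup_{\alpha\in Z}I_\alpha$.
\end{definition}

For the rest of this section we fix a wide sequence. Let $Z\subseteq\kappa$ be unbounded. Then $Z$ is $m$-large for some $m$. A $0$-cocycle on $Z$ is the same as a function on $\bigcup_{\alpha\in Z}I_\alpha$ with finite support on each $I_\alpha$, $\alpha\in Z$. So \emph{every $0$-cocycle on $Z$ is supported in finitely many columns}.

Let $E_m^0\to E_m^1\to\cdots$ be a minimal injective resolution of $M_m$.

\begin{lemma}\label{local}
Let $n\ge1$. Suppose that $Z$ is $m$-large and $\check H^q(Z)=0$ for $0<q<n$. Then $J_Z$ annihilates no nonzero element of $E_m^0,\dots,E^n_m$.
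\end{lemma}

\begin{proof}
The restriction map $M_m\to\Hom_R(J_Z,M_m)$ is injective because $Z$ is $m$-large, and it is onto by the description of $0$-cocycles. So $\Ext^q_R(R/J_Z,M_m)=0$ for $q=0,1$. For $2\le q\le n$ this group is $\Ext_R^{q-1}(J_Z,M_m)$, a direct summand of $\check H^{q-1}(Z)$. Now apply Lemma~\ref{grade}.
\end{proof}

The next proposition passes from a wide sequence to all of $\omega^\omega$. Steps of this kind appear in \cite{Ka}, \cite{BHLH} and \cite{Ba}.

\begin{proposition}\label{spread}
If $\check H^q(\kappa)=0$ for $1\le q\le n$, then $\lim^n\bA[H]=0$.
\end{proposition}

\begin{proof}
Choose $m$ such that $\kappa$ is $m$-large. By Lemma~\ref{local}, $J_\kappa$ annihilates no nonzero element of $E_m^0,\dots,E_m^{n+1}$. The same is then true of the larger ideal $J$. Hence $\Ext^n_R(J,M_m)=\Ext_R^{n+1}(R/J,M_m)=0$. By Lemma~\ref{columns}, applied to the family of all functions, the complementary summand of $M$ contributes nothing in degree $n$. The result follows from \eqref{limext}.
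\end{proof}

We now give our two criteria for triviality. The first is a variant of the fact that the partition hypotheses imply vanishing \cite{BBMT}. It does not ask for the new vertices of a subdivision to dominate the old ones.

\begin{proposition}\label{homog}
Let $n\ge1$, and suppose that $\check H^q(Y)=0$ for all unbounded $Y\subseteq\kappa$ and $0<q<n$. Let $x$ be an $n$-cocycle on $Z\subseteq\kappa$. Suppose that there are $m<\omega$ and a set of tuples from $Z$, called \emph{good}, such that:
\begin{enumerate}
\item the empty tuple is good;
\item if $l\le n$ and $T$ is a nonempty set of at most $(n+1)!$ good tuples of length $l$, then $\{\beta\in Z\colon \tau^\frown\beta\text{ is good for all }\tau\in T\}$ is $m$-large;
\item if $\sigma$ is good and has length $n+1$, then $x_\sigma$ vanishes on $X_m$.
\end{enumerate}
Then $x$ is trivial.
\end{proposition}

\begin{proof}
By Lemma~\ref{columns} we may replace $x$ by $1_{X_m}x$ and regard it as a homomorphism $P_n(Z)\to M_m$.

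For $k\le n$, a \emph{$k$-cell} is a function $F$ from the nonempty subsets of $\{0,\dots,k\}$ to $Z$ such that $(F(a_0),\dots,F(a_l))$ is good whenever $a_0\subset\dots\subset a_l$ and $|a_i|=i+1$ for all $i$. We call the values of $F$ its \emph{labels}. The $i$-th face of $F$ is obtained by restricting to the sets that omit $i$ and renumbering. Let $I_F=\bigcap_aI_{F(a)}$ and
\[
P'_k=\bigoplus_{F\text{ a }k\text{-cell}}R1_{I_F}.
\]
With the simplicial boundary maps, and with $P'_k=0$ for $k>n$, this is a complex of projective modules. It has an augmentation $P_0'\to J_Z$. Barycentric subdivision,
\[
r[F]\mapsto\sum_{\pi}\sgn(\pi)\,r\,\big[F(\{\pi0\}),F(\{\pi0,\pi1\}),\dots,F(\{\pi 0,\dots,\pi k\})\big],
\]
where $\pi$ ranges over the permutations of $\{0,\dots,k\}$, is a chain map $\theta\colon P'\to P(Z)$ compatible with the augmentations. By (3) we have $x\circ\theta=0$.

Let $D$ be the mapping cone of $\theta$. By the exact sequence of the cone, it suffices to show that $H^n(\Hom_R(D,M_m))=0$. Since $D$ is a bounded below complex of projectives, this group is computed by the double complex $\Hom_R(D_k,E_m^q)$. Since the $E^q_m$ are injective, it is enough to prove that
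\begin{equation}\label{torsion}
\Hom_R(H_k(D),E^q_m)=0\qquad\text{for all }k,q\le n.
\end{equation}
We will use Lemma~\ref{local} in the following form: if $e\in E_m^q$, $q\le n$, and $1_{I_\beta}e=0$ for all $\beta$ in an $m$-large set, then $e=0$.

Let $Y$ be the $m$-large set of $\beta$ such that $(\beta)$ is good. The module $H_0(D)=J_Z/J_Y$ is annihilated by $J_Y$, so \eqref{torsion} holds for $k=0$. For $1\le k\le n$, the module $H_k(D)$ is the homology of the augmented complex $P'$ in degree $k-1$. Let $z$ be a cycle in that degree. Let $\mathcal L$ be the finite set consisting of the cells that occur in $z$ and their iterated faces.

We build a cone over $\mathcal L$ by finitely many successive choices. First choose a new vertex in $Y$. Then, for each $F\in\mathcal L$ in order of dimension, define a cell $\hat F$ that has the new vertex in position $0$, has $F$ as its $0$-th face, and has the cones over the faces of $F$ as its other faces. Only the label of the full vertex set of $\hat F$ is new. It must extend at most $(n+1)!$ good tuples of equal length to good tuples. So, by (2), at every step the set of permitted choices is $m$-large.

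For any completed sequence of choices $\beta_1,\dots,\beta_s$, the cycle $1_{I_{\beta_1}}\cdots1_{I_{\beta_s}}z$ is the boundary of its cone. Let $e$ be the image of the class of $z$ under a homomorphism into $E^q_m$. Then $1_{I_{\beta_1}}\cdots1_{I_{\beta_s}}e=0$. Letting $\beta_s$ vary we can remove the last factor, then the one before it, and so on. Hence $e=0$, which proves \eqref{torsion}.
\end{proof}

The second criterion is the descent theorem. In its statement the sequence $(c_\alpha)$, the set $Z$ and the group $H$ are those of the ground model, while cochains are computed in the extension.

\begin{theorem}\label{descent}
Let $n\ge1$, let $Z\subseteq\kappa$ be unbounded, and let $\QQ$ be a forcing notion. Suppose that every finite power $\QQ^L$, $L\geq1$, forces that $(c_\alpha)_{\alpha<\kappa}$ is wide and that $\check H^q(Z)=0$ for $0<q<n$. If an $n$-cocycle $x$ on $Z$ is trivial in some extension by $\QQ$, then it is trivial.
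\end{theorem}

\begin{proof}
Let $g_0,\dots,g_n\subseteq\QQ$ be mutually generic, each containing a condition that forces $x$ to be trivial. Let $C^q_u$ be $C^q(Z)$ as computed in $V[g_i\colon i\in u]$, and let $D^{k,q}=\bigoplus_{|u|=k}C_u^q$. We have the differential $\delta\colon D^{k,q}\to D^{k,q+1}$ and the differential $d\colon D^{k,q}\to D^{k+1,q}$ of Proposition~\ref{mutual}, and they commute. Each $C^q(Z)$ is a product of ground model groups. So $d$ is injective on $D^{0,q}$ and exact at $D^{k,q}$ for $1\le k\le n$.

Put $y^0=x$. We choose $y^k\in D^{k,n-k}$, for $1\le k\le n$, with $\delta y^k=dy^{k-1}$. For $k=1$ this is possible by the choice of the filters. For $k>1$ we have $\delta dy^{k-1}=ddy^{k-2}=0$. So the components of $dy^{k-1}$ are cocycles of degree $n-k+1$, which is strictly between $0$ and $n$. Each is trivial in its own model.

In the same way, $dy^n$ is a $0$-cocycle in $V[g_0,\dots,g_n]$. It is therefore supported in finitely many columns, so it vanishes on some $X_m$. Multiply all the $y^k$ by $1_{X_m}$. By Lemma~\ref{columns} this does not change the class of $x$ in $V$. Now $dy^n=0$.

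Put $z^n=0$, and suppose that $k\ge1$ and $d(y^k-\delta z^k)=0$. By exactness there is $z^{k-1}\in D^{k-1,n-k}$ with $dz^{k-1}=y^k-\delta z^k$. Then
\[
d(y^{k-1}-\delta z^{k-1})=\delta y^k-\delta(y^k-\delta z^k)=0.
\]
We arrive at $z^0\in V$ with $d(x-\delta z^0)=0$, that is, $x=\delta z^0$.
\end{proof}

We close this section with the connection to strong homology. Let $\mathbf T^i=(T^i_l)_{l<\omega}$, for $i<\omega$, be inverse sequences of abelian groups. They determine a system $\mathbf T$ on $\omega^\omega$ with terms $\bigoplus_iT^i_{f(i)}$. Bannister, Bergfalk and Moore \cite{BBM} (see also \cite{Ba}) proved the following. If the canonical map $\bigoplus_i\lim^n\mathbf T^i\to\lim^n\mathbf T$ is an isomorphism for all $n$ and all such sequences, then strong homology is additive and has compact supports on locally compact separable metric spaces. The reduction of their hypothesis to systems of the form $\bA[H]$ is known (cf.\ \cite{Ba2}); we include the short argument.

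\begin{proposition}\label{towers}
If \eqref{van} holds, then the canonical maps above are isomorphisms.
\end{proposition}

\begin{proof}
Suppose first that $T^i_k=\prod_{l\le k}H_{i,l}$, with the projections as bonding maps. Then $\mathbf T$ is a direct summand of $\bA[\bigoplus_{i,l} H_{i,l}]$. Both sides vanish for $n>0$, and both equal $\bigoplus_i\prod_lH_{i,l}$ for $n=0$. Any inverse sequence $(T_k)$, with bonding maps $p$, is resolved by two sequences of this special form:
\[
0\to T_k\to\prod_{l\le k}T_l\to\prod_{l<k}T_l\to0,
\]
where the last map is $(t_l)_l\mapsto(t_l-pt_{l+1})_l$. The five lemma gives the general case.
\end{proof}

\section{Stemmed iterations}\label{S.stem}

\begin{definition}\label{stemmed}
A \emph{stemmed iteration of length $\eta$} is a forcing notion $\PP$ whose conditions are finite partial functions on the ordinal $\eta$, and which is closed under $p\mapsto p\rest\beta$. Each value $p(\alpha)$ carries a \emph{stem}, which is a nonempty finite sequence of natural numbers, and a \emph{weight}, which is a rational number in $[0,1]$. We write $\PP\rest\beta$ for the set of conditions with domain contained in $\beta$. Conditions $p_1,\dots,p_K$ \emph{match from $\beta$ on} if, for each $\alpha\ge\beta$, those that are defined at $\alpha$ have the same stem there and have total weight at most $1$ there. We require the following.
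\begin{enumerate}[label=(S\arabic*)]
\item We have $p\le p\rest\beta$. If $q\le p$, then $q\rest\beta\le p\rest\beta$, $\dom p\subseteq\dom q$, and the stems of $q$ extend those of $p$.
\item Suppose that $p_1,\dots,p_K$ match from $\beta$ on, and $q\in\PP\rest\beta$ extends every $p_i\rest\beta$. Then the $p_i$ have a common extension $p$ with $p\rest\beta=q$ and with the following properties on $[\beta,\eta)$: its domain is the union of their domains, its stems are their stems, and its weights are at most the sums of their weights.
\item Let $p\in\PP$, $\alpha<\eta$ and $\varepsilon>0$. For all sufficiently large $n$, the following set is predense below $p$: the set of $q\le p$ that agree with $p$ above $\alpha$, and have at $\alpha$ a stem of length $n$ and weight at most $\varepsilon$.
\item For $\alpha<\eta$ and $i<2$ there is a condition with domain $\{\alpha\}$, stem $\langle i\rangle$ and weight $0$.
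\end{enumerate}
\end{definition}

These axioms are absolute between transitive models. By (S1) and (S2), $\PP\rest\beta$ is a complete suborder of $\PP$, and $p\rest\beta$ is a reduct of $p$. It is itself a stemmed iteration.

Let $G\subseteq\PP$ be generic. By (S1) and (S3), the stems at $\alpha$ of members of $G$ are the initial segments of a real $r_\alpha\in\omega^\omega$. Given $p\in G$, apply (S3) at the largest coordinate whose weight exceeds $\varepsilon$, and repeat. These coordinates decrease, so the process stops. Thus \emph{every member of $G$ has an extension in $G$ with all weights at most $\varepsilon$}. Taking $\varepsilon=1/2$ and using (S2) and the $\Delta$-system lemma, we see that $\PP$ is ccc.

\begin{example}\label{standard}
We define $\PP\rest\alpha$ by recursion. At each coordinate $\alpha$ we fix a set $\mathcal E_\alpha$ of $\PP\rest\alpha$-names, called \emph{promises}, and one of the following four kinds.
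\begin{itemize}
\item \emph{Hechler.} Promises name functions $f\in\omega^\omega$. An entry $t(i)$ of a stem \emph{obeys} $f$ if $t(i)\ge f(i)$.
\item \emph{Eventually different.} The same, with $t(i)\ne f(i)$.
\item \emph{Mathias--Prikry.} Stems are binary. Promises name sets $X\subseteq\omega$, any finitely many of which have infinite intersection. The entry $t(i)$ obeys $X$ if $t(i)=0$ or $i\in X$.
\item \emph{Localization.} The entry $t(i)$ codes, by its binary expansion, a set of at most $i+1$ natural numbers. Promises name functions $f\in\omega^\omega$, and $t(i)$ obeys $f$ if $f(i)$ belongs to this set.
\end{itemize}
A value $p(\alpha)$ is a pair $(t,E)$, where $t$ is a stem and $E\subseteq\mathcal E_\alpha$ is finite. Its weight is $0$, except in the last case, where it is $|E|/|t|$ and must be at most $1$. We let $q\le p$ if, for each $\alpha\in\dom p$, both components of $q(\alpha)$ extend those of $p(\alpha)$, and $q\rest\alpha$ forces the new entries of the stem to obey the promises of $p(\alpha)$. This is the finite support iteration of the named forcing notions, restricted to the given promises. If $\mathcal E_\alpha=\emptyset$, the iterand is Cohen forcing.

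Axioms (S1) and (S4) are clear. For (S2), take unions of the sets of promises. For (S3), let $E$ be the set of promises of $p$ at $\alpha$ (empty if $\alpha\notin\dom p$). Let $n\geq1$ be at least $|E|/\varepsilon$ and at least the length of the stem of $p$ at $\alpha$. Any $p'\le p$ has an extension $p''$ whose stem $t$ at $\alpha$ has length at least $n$. Let $q$ agree with $p''$ below $\alpha$ and with $p$ above $\alpha$, and put $q(\alpha)=(t\rest n,E)$. Then $p''\le q\le p$.
\end{example}

Let $\kappa$ be an ordinal of uncountable cofinality. A \emph{grid} for $\PP$ is an injection $e\colon\kappa\times\omega\times\omega\to\eta$ such that, for each $\beta<\eta$, all the values $e(\alpha,i,l)$ are at least $\beta$ once $\alpha$ is large enough. If $\kappa=\cof(\eta)>\omega$, a grid exists. As in \cite{BM}, we read Cohen reals off the first entries of the generic reals:
\[
c_\alpha(i)=\text{the least }l\text{ with }r_{e(\alpha,i,l)}(0)\ne1,
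\]
with $c_\alpha(i)=0$ if there is no such $l$. Say that $p$ \emph{touches} $(\alpha,i)$ if $e(\alpha,i,l)\in\dom p$ for some $l$. By (S2) and (S4) we have the following.
\begin{equation}\label{free}
\parbox{0.85\textwidth}{If $p$ does not touch $(\alpha,i)$, then for every $l$ some $q\le p$ forces $c_\alpha(i)=l$. We may take $q\rest\beta=p\rest\beta$ for any $\beta\le\min_{l'}e(\alpha,i,l')$.}
\end{equation}

\begin{lemma}\label{cohen}
$\PP$ forces that $(c_\alpha)_{\alpha<\kappa}$ is injective and wide.
\end{lemma}

\begin{proof}
Injectivity follows from \eqref{free}. The existence of a grid implies that $\cof(\eta)>\omega$. So, by the ccc, a set $X\subseteq\omega\times\omega$ in the extension has a $\PP\rest\beta$-name for some $\beta<\eta$. Suppose that $X$ is forced to meet infinitely many columns, and let $\alpha$ be such that all $e(\alpha,i,l)$ are at least $\beta$. Given $p$, extend $p\rest\beta$ to force $(i,l)\in X$, for some arbitrarily large $i$ such that $p$ does not touch $(\alpha,i)$. By (S2) and \eqref{free}, a further extension of $p$ forces $(i,l)\in I_\alpha$. So $X\cap I_\alpha$ is forced to be infinite.
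\end{proof}

We now come to amalgamation. For the rest of this section, $\PP$ is a stemmed iteration of limit length $\eta$ in a model $V'$, and $V^*$ is an extension of $V'$ by a $\sigma$-closed forcing. For $k<L$, where $1\le L<\omega$, we are given an elementary embedding $j_k\colon V'\to N_k$ into a transitive class, definable in $V^*$. We work in $V^*$. Let
\[
\gamma_k=\sup j_k[\eta]\qquad\text{and}\qquad\PP_k=j_k(\PP)\rest\gamma_k.
\]
By absoluteness, $\PP$ and the $\PP_k$ are stemmed iterations in $V^*$.

\begin{lemma}\label{reduct}
The map $j_k\colon\PP\to\PP_k$ is a complete embedding. Moreover, let $q\in\PP_k$ and let $a\subseteq\eta$ be finite. Then $q$ has a reduct $p$ such that, for $\alpha\in a$, $p$ is defined at $\alpha$ if and only if $q$ is defined at $j_k(\alpha)$, and in that case they have the same stem and weight there.
\end{lemma}

\begin{proof}
Write $j=j_k$. It preserves order and incompatibility. An antichain $B$ of $\PP$ is countable, so it belongs to $V'$ and $j(B)=j[B]$. Hence $j$ preserves maximal antichains.

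Let $B$ be maximal among the antichains consisting of reducts of $q$, and extend it to a maximal antichain $B\cup B'$ of $\PP$, with $B'$ disjoint from $B$. If $q$ were compatible with $j(b')$ for some $b'\in B'$, then some extension of $b'$ would be a reduct of $q$, contrary to the choice of $B$. So in $N_k$ there is a condition, namely $q$, that is incompatible with every member of $j(B')$ and has the given domain, stems and weights on $j(a)$. By elementarity there is $p\in\PP$ that is incompatible with every member of $B'$ and has the corresponding data on $a$. Every extension of $p$ is compatible with a member of $B$. So $p$ is a reduct of $q$.
\end{proof}

\begin{proposition}\label{amalgam}
There are a stemmed iteration $\Am\in V^*$, of some length $\eta^*$, and an increasing cofinal map $\iota\colon\eta\to\eta^*$, with the following property. Every extension of $V^*$ by $\PP*\prod_{k<L}(\PP_k/\dot G)$ is an extension by $\Am$, in which the generic real of $\Am$ at $\iota(\alpha)$ is the generic real $r_\alpha$ of $\PP$.
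\end{proposition}

\begin{proof}
Call $\bar q=(q_k)_{k<L}\in\prod_k\PP_k$ \emph{balanced at $\alpha<\eta$} in either of the following cases: no $q_k$ is defined at $j_k(\alpha)$; or every $q_k$ is defined at $j_k(\alpha)$, their stems there are equal, and their weights there have sum at most $1$. Let $\Am$ be the set of tuples that are balanced at every $\alpha$, ordered coordinatewise.

Form the disjoint union of the ordinals $\gamma_k$, and identify the points $j_k(\alpha)$, $k<L$, to a single \emph{shared} point $\iota(\alpha)$. We well-order this set in blocks indexed by $\alpha<\eta$. The block of $\alpha$ lists, for one $k$ after another, the points of $\gamma_k$ below $j_k(\alpha)$ that are not in earlier blocks. It ends with $\iota(\alpha)$. Identify the resulting well-order with an ordinal $\eta^*$. Each $\gamma_k$ embeds in $\eta^*$ in an order-preserving way. A member of $\Am$ is then a finite partial function on $\eta^*$. At a shared point its value is the tuple of the $L$ values, its stem is their common stem, and its weight is the sum of their weights.

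\begin{claim}\label{common}
If $\bar q\in\Am$, then the $q_k$ have a common reduct in $\PP$.
\end{claim}

\begin{proof}
Let $a$ be the set of $\alpha$ with $\iota(\alpha)\in\dom\bar q$. Choose reducts $p_k$ of $q_k$ one after another by Lemma~\ref{reduct}, applied to the set $a\cup\bigcup_{i<k}\dom p_i$. The $p_k$ match on $a$, and their domains are pairwise disjoint outside $a$. By (S2) they have a common extension.
\end{proof}

Now let $G\subseteq\PP$ and $G_k\subseteq\PP_k/G$, $k<L$, be generic for the two-step iteration. Each $G_k$ is $\PP_k$-generic over $V^*$ and contains $j_k[G]$. So the stems at $j_k(\alpha)$ of members of $G_k$ are initial segments of $r_\alpha$. Put $G^*=\Am\cap\prod_kG_k$.

\begin{claim}\label{balance}
Every $\bar q\in\prod_kG_k$ has a coordinatewise extension in $G^*$. If $\bar q$ is balanced at all shared points that are at least $\xi$, then the extension can be taken to agree with $\bar q$ on $[\xi,\eta^*)$.
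\end{claim}

\begin{proof}
Let $\alpha$ be the largest ordinal at which $\bar q$ is not balanced. By (S3), for a sufficiently large $n$, each $q_k$ has an extension in $G_k$ that agrees with $q_k$ above $j_k(\alpha)$ and has at $j_k(\alpha)$ a stem of length $n$ and weight at most $1/L$. All these stems equal $r_\alpha\rest n$. So the new tuple is balanced at $\alpha$ and above, and it has changed only at points that are at most $\iota(\alpha)$. Repeat. The ordinals $\alpha$ decrease, so the process stops.
\end{proof}

It follows that $G^*$ is a filter on $\Am$ and that it generates every $G_k$, and hence also $G$. We check that it is generic. The conditions $(p,\bar q)$ in which $p$ is a reduct of every $q_k$ are dense in the two-step iteration. Let $(p,\bar q)$ be one, and let $\mathcal D\subseteq\Am$ be dense. By Claim~\ref{balance}, applied to filters containing $(p,\bar q)$, there is $\bar q'\in\Am$ with $q'_k\le q_k,j_k(p)$ for all $k$. We may extend $\bar q'$ so that it lies in $\mathcal D$. Let $p'$ be a common reduct of the $q'_k$. Then $p'$ is compatible with $p$, so we may assume that $p'\le p$. Now $(p',\bar q')$ extends $(p,\bar q)$ and forces that $G^*$ meets $\mathcal D$.

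It remains to verify the axioms for $\Am$. An initial segment of $\eta^*$ determines an initial segment of each $\gamma_k$, and (S1) follows. For (S2), apply (S2) in each $\PP_k$. At a shared point in the final segment, the resulting conditions are all undefined, or they have a common stem and their total weight is at most the sum of the weights of the given tuples. So they form a balanced tuple. For (S4) at a shared point, use $(j_k(p))_{k<L}$, where $p$ is given by (S4) in $\PP$. At any other point, use (S4) in the one $\PP_k$ concerned.

For (S3), fix $\bar p\in\Am$, $\xi<\eta^*$ and $\varepsilon\le1$. Let $n$ be large enough for (S3) to apply to $p_k$, $\xi$ and $\varepsilon/L$, for each $k$ such that $\xi$ comes from $\gamma_k$. Let $\bar p'\le\bar p$. By Claim~\ref{common} there are generic filters as above with $\bar p'\in G^*$. For each such $k$, replace $p_k$ by an extension in $G_k$ given by (S3). The new tuple is balanced from $\xi$ on, agrees with $\bar p$ above $\xi$, and has the required stem length and weight at $\xi$. Claim~\ref{balance} turns it into a member of $G^*$ with the same properties. This member extends $\bar p$ and is compatible with $\bar p'$.
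\end{proof}

\section{The consistency result}\label{S.cons}

Let $V_0$ satisfy $\GCH$. Let $\nu_1=\omega_1$, and let $\nu_2<\nu_3<\cdots$ be supercompact. Let $V$ be the extension of $V_0$ by the full support iteration of the L\'evy collapses $\Col(\nu_k,{<}\nu_{k+1})$, $k\ge1$. In $V$ we have $\nu_k=\aleph_k$, and $\GCH$ holds; see \cite{Ma}. The following lemma is a standard lifting argument (cf.\ \cite{CFM}). We give the proof because we need the directed closure of the forcing.

\begin{lemma}\label{embedding}
Let $k\ge1$, let $\kappa\ge\aleph_{k+1}$ be regular in $V$, and let $V'$ be an extension of $V$ by an $\aleph_{k+1}$-directed closed forcing. There is an $\aleph_k$-directed closed $\TT\in V'$ which adds an elementary embedding $j\colon V'\to N$, with $N$ transitive, such that $\sup j[\kappa]<j(\kappa)$.
\end{lemma}

\begin{proof}
Put $\rho=\nu_k$ and $\nu=\nu_{k+1}$. Write $V'=V_1[C][U]$. Here $V_1$ is the extension of $V_0$ by the first $k-1$ collapses, $C\subseteq\Col(\rho,{<}\nu)$, and $U$ is generic for a $\nu$-directed closed poset $\UU\in V_1[C]$. In $V_1$ the cardinal $\nu$ is still supercompact. Let $\vartheta\ge\kappa$ be regular and at least the hereditary size of a name for $\UU$. Let $j\colon V_1\to N_1$ be a $\vartheta$-supercompactness embedding with critical point $\nu$. The set $j[\kappa]$ belongs to $N_1$ and has size less than $j(\nu)\le j(\kappa)$ there. So it is bounded in $j(\kappa)$.

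By the absorption theorem for the L\'evy collapse \cite[\S14]{Cu}, $\UU\times\Col(\rho,\vartheta)$ is equivalent to $\Col(\rho,\vartheta)$ in $N_1[C]$. Hence forcing over $V'$ with $\Col(\rho,[\nu,j(\nu)))$ produces a model $V_1[C^*]$, where $C^*\supseteq C$ is generic for $\Col(\rho,{<}j(\nu))$ and $U\in N_1[C^*]$. Lift $j$ to $V_1[C]\to N_1[C^*]$.

The set $j[U]$ lies in $N_1[C^*]$, is directed, and has size less than $j(\nu)$ there. So it has a lower bound in $j(\UU)$. Force with $j(\UU)$ below this bound, and lift $j$ to $V'$. This last poset is $\rho$-directed closed in $V_1[C^*]$, because $N_1[C^*]$ is closed under sequences of length less than $\rho$ in that model. Let $\TT$ be the two-step iteration just described.
\end{proof}

Fix a stemmed iteration $\PP\in V$ whose length has uncountable cofinality $\kappa$, a grid for it, and a generic filter $G$. Let $W=V[G]$. Let $(c_\alpha)_{\alpha<\kappa}$ be the sequence read off the grid, and let $H\in W$ be an abelian group. The notation of \S\ref{S.A} will always refer to this sequence and this group.

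\begin{definition}
Let $k\ge1$, and suppose that $\kappa\geq\aleph_k$ in $V$. A generic extension $W'$ of $W$ is \emph{$k$-admissible} if $W'=V'[G']$, where:
\begin{itemize}
\item $V'$ is an extension of $V$ by an $\aleph_k$-directed closed forcing;
\item $G'$ is generic over $V'$ for a stemmed iteration $\PP'\in V'$;
\item some grid $e\in V'$ for $\PP'$, defined on $\kappa\times\omega\times\omega$, yields the same sequence $(c_\alpha)_{\alpha<\kappa}$.
\end{itemize}
\end{definition}

The model $W$ is $k$-admissible whenever $1\le k<\omega$ and $\aleph_k\le\kappa$. A $(k+1)$-admissible model is $k$-admissible. In an admissible model $\kappa$ has uncountable cofinality, and by Lemma~\ref{cohen} the sequence $(c_\alpha)$ is wide and $|\kappa|\le2^{\aleph_0}$.

\begin{lemma}\label{step}
Let $k\ge1$ and let $W'$ be $(k+1)$-admissible. There is a forcing notion $\QQ\in W'$ with the following properties.
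\begin{enumerate}
\item For every $L\ge1$, every extension of $W'$ by $\QQ^L$ is $k$-admissible.
\item Let $l,K\ge1$. Let $Z\subseteq\kappa$ be unbounded and let $\chi\colon Z^{l+1}\to\omega$, with $Z,\chi\in W'$. In every extension by $\QQ$ there is $\chi'\colon Z^l\to\omega$ such that, for each value $b'$ of $\chi'$, there are $b,m<\omega$ for which the following holds. If $T$ is a nonempty set of at most $K$ tuples of $\chi'$-color $b'$, then
\[
\{\beta\in Z\colon\chi(\tau^\frown\beta)=b\text{ for all }\tau\in T\}
\]
is $m$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V'$, $\PP'$, $G'$ and $e$ witness admissibility, and let $\eta$ be the length of $\PP'$. Let $\TT$ and $j$ be given by Lemma~\ref{embedding}, and put $\gamma=\sup j[\eta]$. The forcing $\QQ$ first adds a $\TT$-generic filter over $W'$, and then forces with $(j(\PP')\rest\gamma)/G'$. This makes sense by Lemma~\ref{reduct}, since $G'$ remains generic over the extension of $V'$ by $\TT$.

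(1) By the product lemma, an extension of $W'$ by $\QQ^L$ is obtained as follows. First extend $V'$ by $\TT^L$, obtaining a model $V^*$ with $L$ embeddings $j_i$. Then force with $\PP'*\prod_{i<L}(\PP'_i/\dot G')$, in the notation of \S\ref{S.stem}. The model $V^*$ is an $\aleph_k$-directed closed extension of $V$. By Proposition~\ref{amalgam}, the final model is an extension of $V^*$ by a stemmed iteration, and $\iota\circ e$ is a grid that yields $(c_\alpha)$.

(2) Let $W''$ be an extension by $\QQ$, and let $G_0$ be its generic filter on $j(\PP')\rest\gamma$. In $W''$ consider the tail forcing
\[
\mathbb S=\{q\in j(\PP')\colon q\rest\gamma\in G_0\}.
\]
Forcing with $\mathbb S$ gives a generic filter on $j(\PP')$ that contains $j[G']$, so it lifts $j$ to $W'$. Since $j(Z)$ is unbounded in $j(\kappa)$, there are an ordinal $\zeta$ with $\sup j[\kappa]\le\zeta<j(\kappa)$ and a condition $q^*\in\mathbb S$ forcing $\zeta\in j(Z)$. All the coordinates $j(e)(\zeta,i,i')$ are at least $\gamma$.

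For each $\tau\in Z^l$ choose $q_\tau\le q^*$ in $\mathbb S$ that has all weights at most $1/K$ and forces $j(\chi)(j(\tau)^\frown\zeta)$ to equal some $b_\tau$. Choose $m_\tau$ such that $q_\tau$ does not touch $(\zeta,i)$ for any $i\ge m_\tau$.

Let $S$ be the union of the sets $\dom q_\tau\setminus\gamma$. Then $|S|\le|\kappa|\le2^{\aleph_0}$ in $W''$. By the Hewitt--Marczewski--Pondiczery theorem there are functions $\phi_s\colon S\to\omega^{<\omega}$, for $s<\omega$, such that every finite partial function from $S$ to $\omega^{<\omega}$ is contained in one of them. Choose $s_\tau$ such that the stems of $q_\tau$ from $\gamma$ on are given by $\phi_{s_\tau}$. Let $\chi'(\tau)$ code the triple $(b_\tau,m_\tau,s_\tau)$.

Let $T$ be a set of at most $K$ tuples of color $(b,m,s)$. The conditions $q_\tau$, $\tau\in T$, match from $\gamma$ on, and their restrictions to $\gamma$ have a common extension in $G_0$. By (S2) they have a common extension in $\mathbb S$ that does not touch $(\zeta,i)$ for any $i\ge m$. Let $(i,i')\in X_m$ and $\alpha<\kappa$. By \eqref{free}, a further extension in $\mathbb S$ forces that the function with index $\zeta$ in $j((c_\beta)_{\beta<\kappa})$ takes the value $i'$ at $i$. Force below this condition. The ordinal $\zeta$ is then a witness, in the target model, for the image under $j$ of the following statement:
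\begin{center}
there is $\beta\in Z$ with $\beta>\alpha$, $c_\beta(i)=i'$ and $\chi(\tau^\frown\beta)=b$ for all $\tau\in T$.
\end{center}
By elementarity the statement holds in $W'$. As $(i,i')$ and $\alpha$ were arbitrary, the set in (2) is $m$-large.
\end{proof}

Let $k_n=1+n(n+1)/2$. Thus $k_0=1$ and $k_n=k_{n-1}+n$.

\begin{theorem}\label{induction}
In every $k_n$-admissible model, $\check H^q(Z)=0$ for all unbounded $Z\subseteq\kappa$ and all $q$ with $0<q\le n$.
\end{theorem}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n=0$. Let $n\ge1$ and let $W_0$ be $k_n$-admissible. The degrees below $n$ are covered by the inductive hypothesis. In $W_0$, let $x$ be an $n$-cocycle on an unbounded set $Z$. For $\sigma\in Z^{n+1}$, let $\chi_n(\sigma)$ be the least $m$ such that $x_\sigma$ vanishes on $X_m$.

Using Lemma~\ref{step} $n$ times, with $K=(n+1)!$, we build models $W_0\subseteq W_1\subseteq\dots\subseteq W_n$ and colorings $\chi_{n-t}\colon Z^{n-t+1}\to\omega$ in $W_t$. The model $W_t$ is $(k_n-t)$-admissible. The model $W_{t+1}$ is an extension of $W_t$ by the poset $\QQ_t$ of that lemma, and $\chi_{n-t-1}$ is obtained from $\chi_{n-t}$ by its clause (2).

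Work in $W_n$. Since $\kappa$ has uncountable cofinality, some fiber $\chi_0^{-1}(b_0)$ is unbounded. It is $m_0$-large for some $m_0$. For $l<n$, clause (2) of Lemma~\ref{step}, applied to the color $b_l$ of $\chi_l$, gives a color $b_{l+1}$ of $\chi_{l+1}$ and a number $m_{l+1}$. Let $m$ be the maximum of $m_0,\dots,m_n$ and $b_n$. Call the empty tuple good, and call $\tau\in Z^{l+1}$ good if $\chi_l(\tau)=b_l$. Conditions (1)--(3) of Proposition~\ref{homog} hold. The model $W_n$ is $k_{n-1}$-admissible, so the inductive hypothesis provides the remaining assumption of that proposition. Hence $x$ is trivial in $W_n$.

Finally, suppose that $t<n$ and that $x$ is trivial in $W_{t+1}$. Every extension of $W_t$ by a finite power of $\QQ_t$ is $(k_n-t-1)$-admissible, and therefore $k_{n-1}$-admissible. In each such extension the sequence $(c_\alpha)$ is wide, and $\check H^q(Z)=0$ for $0<q<n$. By Theorem~\ref{descent}, applied in $W_t$, the cocycle $x$ is trivial in $W_t$. After $n$ such steps we conclude that $x$ is trivial in $W_0$.
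\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\kappa>\aleph_{n(n+1)/2}$, then $W$ is $k_n$-admissible. By Theorem~\ref{induction} and Proposition~\ref{spread}, $\lim^n\bA[H]=0$ in $W$. The group $H\in W$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Let $\kappa=\max(\mu,\aleph_{\omega+1})$, so that $\kappa\le\lambda$. We use an iteration as in Example~\ref{standard}, of length $\lambda\cdot\kappa$ (ordinal product), in which each $\mathcal E_\alpha$ consists of fewer than $\mu$ nice names. By $\GCH$ we have $\lambda^{<\mu}=\lambda$. Every family of fewer than $\mu$ nice names appears at a bounded stage. So the usual bookkeeping lets us arrange the following:
\begin{itemize}
\item there are $\lambda$ Cohen coordinates;
\item every family of fewer than $\mu$ functions is among the promises at some localization coordinate;
\item every filter base of fewer than $\mu$ infinite sets is among the promises at some Mathias--Prikry coordinate.
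\end{itemize}
In the extension $2^{\aleph_0}=\lambda$ and $\mathfrak p\ge\mu$. By Bartoszy\'nski's characterization of $\add(\mathcal N)$ through slaloms (see \cite{Bl}), we also have $\add(\mathcal N)\ge\mu$.

Each real has a name supported on a set $S$ of fewer than $\mu$ coordinates. Since $\mu$ is regular and uncountable, we may assume that $S$ contains the supports of all promises in $\mathcal E_\alpha$, for every $\alpha\in S$. By induction on the length, the conditions with domain in such a set form a complete suborder. Adding to $S$ a Cohen coordinate from outside $S$ gives the product of this suborder with Cohen forcing. Hence each meager set contains fewer than $\mu$ of the $\lambda$ Cohen reals. It follows that $\non(\mathcal M)\le\mu$ and $\cov(\mathcal M)\ge\lambda$. The standard inequalities $\mathfrak p,\add(\mathcal N)\le\mathfrak b\le\non(\mathcal M)$ and $\cov(\mathcal M)\le\mathfrak d\le2^{\aleph_0}$ give the stated values.

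The length of the iteration has cofinality $\kappa>\aleph_\omega$, so \eqref{van} holds by Theorem~\ref{main}. The statement about strong homology follows from Proposition~\ref{towers} and \cite{BBM}.
\end{proof}

\end{document}
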